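# Differentially Private Call Auctions for Many Securities and the Sample Complexity of Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the cost of differential privacy in call auctions that clear $d\ge2$ securities together, when a limit price may depend on the prices of the other securities. With $V$ price levels, the inventory that the exchange must absorb is $\Theta(\min\{\ln V,\ \ln\ln V+\ln(1/\delta)\}/\varepsilon)$ for two securities and $\Theta(d\ln V/\varepsilon)$ for three or more. For one security, the dependence on $V$ is known to be about $\log^*V$. The lower bounds come from an obstruction that does not involve privacy. Finding an approximate Brouwer zero of the mean of a random $L$-Lipschitz field takes $\Theta(\ln\ln L)$ samples in dimension one and $\Theta(D\ln L)$ samples in every dimension $D\ge2$, even with full access to each sample and unlimited computation. The same obstruction gives a nearly tight tradeoff between inventory and market impact for all mechanisms, private or not.

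## 1 Introduction and Overview of Paper

Diana, Elzayn, Kearns, Roth, Sharifi-Malvajerdi and Ziani [12] proposed differentially private call auctions as a general way to hide trading intentions and limit market impact. Their auctions clear one security. The price is chosen from $V$ levels by the exponential mechanism, which costs $O(\ln V/\varepsilon)$ shares, and they prove that $\Omega(1/\varepsilon)$ is necessary.

Securities do not trade in isolation. What a trader will pay for a fund depends on the price of the corresponding future, and such links are central to the case for frequent call auctions [5]. An exchange that clears several securities at once can let orders express this dependence [25]. The clearing price then stops being a quantile of the bids and becomes a fixed point. We ask how much privacy costs in that setting, and whether anything improves on the exponential mechanism.

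The answer has three regimes.

| Securities | Growth of the optimal inventory | Source |
|---|---|---|
| $d=1$ | $\log^*V$, up to lower-order factors | private quantiles [6, 9] |
| $d=2$ | $\ln\ln V$ | this paper |
| $d\ge3$ | $d\ln V$ | this paper |

From three securities on, the exponential mechanism is optimal and allowing $\delta>0$ gains nothing. This is so even though every book of orders has a clearing price, and every order is for one share and is monotone in its own price.

**Outline and Summary of Results:**

1. **Optimal private auctions.** Section 3 gives two mechanisms and matching lower bounds (Theorem 1). The mechanism for two securities nests three binary searches but makes only two private selections.
2. **Market impact.** Suppose one order can move prices by at most $\kappa$ ticks in expectation. Section 3.4 shows that the inventory in a single security must then reach $\Omega(dV/\kappa)$. Differential privacy attains this up to a factor $\ln V$, so no other way of limiting impact is much better in the worst case.
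3. **Incentives and learning.** Section 4 records the incentive guarantees and determines the sample complexity of Brouwer's theorem at constant accuracy (Theorem 7).

The hard instances use nonlinear valuations given by tables, and we make no claim about restricted order languages such as linear ones. Constants are not optimized. The mechanism for general $d$ takes time exponential in $d$.

**Related Work:** Our model and allocation rule extend those of [12]. With one security, pricing is a private quantile problem, for which Bun et al. [6] and Cohen et al. [9] give nearly matching bounds of order $\log^*V$. Dependence on $\log^*V$ also suffices for several convex geometric problems in higher dimension [24]. Private pricing and equilibrium computation have been studied under substitutes, convexity or monotonicity assumptions [4, 18, 19]. The closest upper bounds without such assumptions are due to Cummings et al. [10], who search a grid for equilibria of aggregative games. Hsu et al. [20] prove that Walrasian prices generalize from samples of buyers.

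Two familiar kinds of lower bound do not apply here. Lower bounds for private selection [1, 27] concern finding a near-best candidate among unrelated ones, whereas here a continuity argument always supplies a solution. Our two-security mechanism shows that this structure can help exponentially. Query lower bounds for fixed points [17, 26] limit how much of the input is read, whereas our algorithms may read all of it.

We borrow several ideas. Encoding a path as a vector field goes back to Hirsch, Papadimitriou and Vavasis [17]. Our high-dimensional encoding also draws on Kakutani's shift map [21], Lipschitz fixed-point-free maps [3], and Rubinstein's use of codes [26]. Exchanging the tails of two paths is the device of Lindström and of Gessel and Viennot [15]. Passing from overfitting to a privacy violation follows [8, 13]. The two-security mechanism builds on stability-based selection [2] and on the observation that unambiguous threshold comparisons are nearly free [7]. To our knowledge, the decoy constructions, the nested mechanism and the resulting tight bounds are new.

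## 2 Model and Preliminaries

### 2.1 Model

There are $d$ securities with prices in $P=\{1,\dots,V\}$. A *book* consists of $n$ orders. Order $i$ is to buy or sell one share of some security $j$, and it carries a valuation $v_i:P^d\to P$. The valuation does not depend on $p_j$, and it satisfies
$$|v_i(p)-v_i(p')|\le3\|p-p'\|_\infty .$$
Constant valuations are ordinary limit orders. The *surplus* $s_i(p)$ is $v_i(p)-p_j$ for a buyer and $p_j-v_i(p)$ for a seller. It is $4$-Lipschitz.

A mechanism outputs prices $p\in P^d$ and fills $a_i\in[0,1]$. Since prices are discrete, we allow orders near the margin to be rationed. Fix an integer tolerance $w\ge8$. We require $a_i=0$ when $s_i(p)<0$, and $a_i=1$ when $s_i(p)\ge w$. Write $B_j^t(p)$ and $S_j^t(p)$ for the numbers of buyers and sellers of security $j$ with surplus at least $t$.

**Definition 1 (Inventory and Imbalance).** The *inventory* $I$ is the sum over securities of the absolute difference between shares bought and shares sold. The *imbalance* of security $j$ at $p$ is
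$$\Delta_j(p)=\max\{0,\ B_j^w(p)-S_j^0(p),\ S_j^w(p)-B_j^0(p)\}.$$
The total $\Delta(p)=\sum_j\Delta_j(p)$ is the least inventory achievable at $p$.

We will work with the net demand $z_j=(B_j^4-S_j^4)/2$. It is nonnegative when $p_j=1$ and nonpositive when $p_j=V$. Because surplus is $4$-Lipschitz, whenever $\|p-p'\|_\infty\le1$ we have
$$B_j^w(p)-S_j^0(p)\le2z_j(p'),\qquad S_j^w(p)-B_j^0(p)\le-2z_j(p').\tag{1}$$

A map $f$ from a box in $\mathbb R^D$ to $\mathbb R^D$ *points inward* if each $f_j$ is nonnegative on the lower $j$th face and nonpositive on the upper one. Every continuous inward-pointing map has a zero. This is the Poincaré–Miranda form of Brouwer's theorem.

**Lemma 1.** Every book has a price vector with $\Delta(p)=0$.

*Proof.* Interpolate $z$ multilinearly and take a grid cell containing a zero. For each $j$, this cell has a corner with $z_j\le0$ and a corner with $z_j\ge0$. Apply (1) at any corner $p$. ∎

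### 2.2 Differential Privacy

Two books are neighbors if they differ in one order. An algorithm is *$(\varepsilon,\delta)$-differentially private* (DP) [11] if its outputs $Y,Y'$ on any two neighbors satisfy $\Pr[Y\in E]\le e^\varepsilon\Pr[Y'\in E]+\delta$ for all events $E$. It is *jointly* DP [22] if, when order $i$ changes, this holds for the outputs given to everyone other than $i$.

We call an auction *$(\varepsilon,\delta)$-private* if its prices are $(\varepsilon,\delta)$-DP and its prices and fills together are $(\varepsilon,\delta)$-jointly DP. The *sensitivity* of a function is its largest change between neighbors. It is at most $1$ for $z_j(p)$ and at most $2$ for $\Delta(p)$. Throughout, $0<\varepsilon\le1$. Appendix A lists the standard tools we use.

## 3 Private Call Auction Mechanisms

**Theorem 1 (The Cost of Privacy).** Let $w=8$, let $V$ exceed an absolute constant, and suppose $0\le\delta\le\varepsilon^2/3000$ and $n\ge d^2\ln V/\varepsilon$. The least worst-case expected inventory of an $(\varepsilon,\delta)$-private auction is
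$$\Theta\!\left(\frac{\min\{\ln V,\ \ln\ln V+\ln(1/\delta)\}}{\varepsilon}\right)\ \text{ if }d=2,\qquad\Theta\!\left(\frac{d\ln V}{\varepsilon}\right)\ \text{ if }d\ge3.$$
The implied constants are absolute.

The upper bounds are Theorems 2 and 3, after rescaling $\varepsilon$ and $\delta$. The lower bounds follow from Theorem 5, since $\varepsilon/\delta\ge\delta^{-1/2}$.

### 3.1 A Private Call Auction via the Exponential Mechanism

The first mechanism is a direct adaptation of [12].

> **Algorithm 1 ($\mathcal M_1$).**
> 1. Draw $p\in P^d$ with probability proportional to $\exp(-\varepsilon\Delta(p)/4)$.
> 2. For each $j$, add independent $\mathrm{Lap}(2/\varepsilon)$ noise to the four counts $B_j^w$, $B_j^0-B_j^w$, $S_j^w$, $S_j^0-S_j^w$ at $p$.
> 3. Fill all orders with surplus at least $w$. Fill buyers and sellers of $j$ with surplus in $[0,w)$ at rates $q_j^b,q_j^s\in[0,1]$. Choose these rates to minimize the inventory computed from the noisy counts.

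**Theorem 2 (Privacy and Inventory of $\mathcal M_1$).** $\mathcal M_1$ is $(2\varepsilon,0)$-private, and $\mathbb E[I]\le(4d\ln V+16d)/\varepsilon$.

The proofs for this subsection and the next are in Appendix B.

### 3.2 A Private Call Auction via Nested Bisection

The exponential mechanism pays for all $V^d$ candidates. With two securities, we can construct a score of sensitivity $1$ that leaves only $O(\ln^3V)$ candidates in contention.

**Definition 2.** A *$(K,h)$-shortlist* assigns a score of sensitivity at most $1$ to each element of a finite set. On every book, at most $K$ scores are positive and some score is at least $h$.

**Lemma 2 (Selection).** To *select* from a $(K,h)$-shortlist $g$, draw an element of positive score with probability proportional to $e^{\varepsilon g/2}$. This is $(\varepsilon,\delta)$-DP if $h\ge1+\frac2\varepsilon\ln\frac{3K}\delta$.

**Lemma 3 (Bisection).** Let $q^+(k),q^-(k)$, for $1\le k\le N$, have sensitivity at most $1$ and satisfy $\max\{q^+(k),q^-(k)\}\ge2h>0$ on every book. Then there is a $(\lceil\log_2N\rceil+1,h)$-shortlist $g=\mathrm{Bisect}(q^\pm,h)$ whose elements are pairs $(k,k')$ with $k'-k\in\{0,1\}$. On every book with $q^+(1),q^-(N)\ge2h$, it satisfies
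$$g(k,k')>0\ \Longrightarrow\ \min\{q^+(k),q^-(k')\}\ge g(k,k').$$

Write $p=(x,y)$. For each $y$, the mechanism shortlists prices $x$ that nearly clear the first security. It then finds two such points, in equal or adjacent rows, between which demand for the second security nearly changes sign. A last search runs between those two points. For $0<\delta<1$, put
$$K=\lceil\log_2(V+1)\rceil+1,\qquad r=1+\tfrac2\varepsilon\ln\tfrac{3K^3}{\delta}.$$

> **Algorithm 2 ($\mathcal M_2$).**
> 1. For each $y$, let $g_y=\mathrm{Bisect}(4r\pm z_1(\cdot,y),\,2r)$. For each of its elements $\xi=(x,x')$, let $\phi^\pm(y,\xi)=\min\{g_y(\xi),\ 2r\pm z_2(x,y)\}$.
> 2. Let $Q^\pm(y)=\max_\xi\phi^\pm(y,\xi)$ and $g=\mathrm{Bisect}(Q^\pm,r)$.
> 3. Select $(y,y',\xi,\tilde\xi)$ using the score $\min\{g(y,y'),\phi^+(y,\xi),\phi^-(y',\tilde\xi)\}$. Write $\xi=(x,x')$ and $\tilde\xi=(\tilde x,\tilde x')$.
> 4. Let $p^1,\dots,p^N$ be the grid path from $(x,y)$ straight to $(\tilde x,y)$ and then to $(\tilde x,y')$. Select $(k,k')$ from $\mathrm{Bisect}(4r\pm z_2(p^{\,\cdot}),\,r)$.
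> 5. Set $p=p^k$ and run steps 2 and 3 of Algorithm 1.

**Theorem 3 (Privacy and Inventory of $\mathcal M_2$).** For $d=2$, $\mathcal M_2$ is $(3\varepsilon,2\delta)$-private. Its price always satisfies $\Delta(p)\le16r$, and
$$\mathbb E[I]\le16r+\frac{32}\varepsilon=O\!\left(\frac{\ln\ln V+\ln(1/\delta)}{\varepsilon}\right).$$

### 3.3 A Lower Bound

An *$L$-field* is an inward-pointing map $[-1,1]^D\to[-1,1]^D$ that is $L$-Lipschitz in $\ell_\infty$. We construct hidden fields whose value at any given point is almost always revealed by a single sample, but whose zeros cannot be located from many samples.

**Definition 3.** A *$(D,L,m)$-decoy family* consists of a random state $\theta$, an $L$-field $F_\theta$, and a distribution $\mathcal D_\theta$ over $L$-fields, with the following properties.

- **(D1)** Each coordinate function with index above $54$ is the same for all these fields and all $\theta$.
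- **(D2)** For all $\theta$ and $x$, $\Pr_{f\sim\mathcal D_\theta}[f(x)\ne F_\theta(x)]\le1/3000$.
- **(D3)** Any algorithm given $m$ independent samples from $\mathcal D_\theta$ finds an $x$ with $\|F_\theta(x)\|_\infty<1$ with probability at most $1/100$. The probability includes the draw of $\theta$.

**Theorem 4 (Decoy Families).** There are absolute constants $c\in(0,1)$ and $L_0$ such that, for all $L\ge L_0$, decoy families exist with $m=\lfloor c\ln\ln L\rfloor$ when $D=1$, and with $m=\lfloor cD\ln L\rfloor$ when $D\ge2$.

For $D\ge2$, the zeros lie at the end of a hidden route through a network of switches. Each sample contains this route and a sparse random set of other routes. The true route is exponentially long in $m$, so it meets routes that happen to occur in every sample. At such a meeting, the data cannot tell which way the true route continued. The full proof is in Appendix C.

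**Theorem 5 (Lower Bound).** There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, $V\ge Cw$, $\delta\le\varepsilon/3000$ and $n\ge d^2\ln V/\varepsilon$. For every $(\varepsilon,\delta)$-DP pricing algorithm, some book has
$$\mathbb E\big[\max_j\Delta_j(p)\big]\ \ge\ \frac c\varepsilon\cdot\begin{cases}\ln\ln(V/w)+\ln\min\{V/w,\ \varepsilon/\delta\}&\text{if }d=2,\\[2pt] d\ln(V/w)&\text{if }d\ge3.\end{cases}$$

Only the price needs to be private, and the whole loss falls on a single security. Leaving deep orders unfilled does not avoid the loss, because inventory plus the unfilled volume of orders with surplus at least $w$ is always at least $\Delta(p)$.

The proof, in Appendix D, converts samples into orders. By (D3), a price that nearly clears the resulting book must rely on sampling errors in many of them. Privacy and (D2) rule this out.

### 3.4 Connections to Market Impact

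A pricing algorithm has *impact at most $\kappa$* if its outputs on any two neighboring books can be coupled so that $\mathbb E\|p-p'\|_\infty\le\kappa$. An $(\varepsilon,0)$-DP price has impact at most $\varepsilon V$. Thus $\mathcal M_1$ achieves impact $\kappa\le V$ with inventory $O(dV\ln V/\kappa)$. Bounded impact is a much weaker requirement than privacy, but it costs almost as much.

**Theorem 6 (Impact versus Inventory).** There are absolute constants $c,C>0$ with the following property. Let $d\ge2$, $V\ge Cw$, $0<\kappa\le cV$ and $n\ge d^2V/\kappa$. For every pricing algorithm with impact at most $\kappa$, some book has $\mathbb E[\max_j\Delta_j(p)]\ge c\,dV/\kappa$.

The proof is also in Appendix D.

## 4 Strategic Framework and Learning

### 4.1 Individual Rationality and Truthfulness

Give agent $i$ the utility $a_is_i(p)$, computed from her true valuation. The incentive argument of [12] carries over.

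**Claim 1.** Under both mechanisms, truthful reporting always yields nonnegative utility. Misreporting a valuation gains at most $w+\varepsilon V$ in expectation under $\mathcal M_1$, and at most $w+2(\varepsilon+\delta)V$ under $\mathcal M_2$.

*Proof.* At any price, no report earns more than $\max\{s_i(p),0\}\in[0,V]$. Truthful reporting earns a nonnegative amount within $w$ of this. An $(\varepsilon',\delta')$-DP price changes by at most $\varepsilon'+\delta'$ in total variation when one report changes. ∎

### 4.2 Learning a Fixed Point from Samples

Now drop privacy altogether. An algorithm receives complete descriptions of independent samples from an unknown distribution over $L$-fields, such as the demand schedules of past traders. It must find an approximate zero of their mean.

**Theorem 7 (Sample Complexity of Brouwer's Theorem).** Let $L$ exceed an absolute constant. The number of samples needed, in the worst case, to output with probability $2/3$ an $x$ with $\|\mathbb E_f f(x)\|_\infty\le1/2$ is
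$$\Theta(\ln\ln L)\ \text{ if }D=1,\qquad\Theta(D\ln L)\ \text{ if }D\ge2.$$

*Proof.* In a decoy family, (D2) gives $\|\mathbb E_f f(x)-F_\theta(x)\|_\infty\le2/3000$. The lower bounds therefore follow from (D3) and Theorem 4.

For $D\ge2$, take a grid of mesh at most $1/(8L)$. The mean field has a zero, so it has norm at most $1/8$ at some grid point. By Hoeffding's inequality, $O(D\ln L)$ samples estimate it within $1/8$ on the whole grid with probability $2/3$. Output the grid point of least empirical norm.

For $D=1$, bisect according to the sign of the empirical mean, and stop if its absolute value is at most $1/4$. Compare this with $\lceil\log_2 4L\rceil$ steps of bisection on the true mean. The midpoints of that search are fixed in advance, so $O(\ln\ln L)$ samples estimate the mean within $1/4$ at all of them with probability $2/3$. In that event the two searches agree until ours stops at a valid point. If it never stops, its final interval contains a zero and has length at most $1/(2L)$, so any point of it is valid. ∎

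## Appendix A: Differential Privacy Tools

The first four facts can be found in [14].

- **Composition.** Under adaptive composition, the parameters $\varepsilon$ and $\delta$ add.
- **Laplace mechanism** [11]. Adding independent $\mathrm{Lap}(s/\varepsilon)$ noise to a vector of $\ell_1$-sensitivity $s$ is $(\varepsilon,0)$-DP.
- **Exponential mechanism** [23]. Sampling proportionally to $\exp(-\varepsilon\ell/2s)$, for a loss $\ell$ of sensitivity $s$, is $(\varepsilon,0)$-DP.
- **Group privacy.** Let $Y,Y'$ be the outputs of an $(\varepsilon,\delta)$-DP algorithm on books differing in at most $k$ orders. Iterating the definition gives $\mathbb E\,t(Y)\le e^{k\varepsilon}(\mathbb E\,t(Y')+\delta/\varepsilon)$ for every $[0,1]$-valued $t$.
- **Billboard lemma** [18]. If each agent's output depends only on her own order and a common $(\varepsilon,\delta)$-DP signal, the outputs are $(\varepsilon,\delta)$-jointly DP.

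## Appendix B: Proofs of Privacy and Inventory of the Mechanisms

**Proof of Theorem 2.** Each order enters at most one of the $4d$ counts, so their $\ell_1$-sensitivity is $2$. Privacy follows from composition and the billboard lemma.

Let $Z=\sum_pe^{-\varepsilon\Delta(p)/4}$. Lemma 1 gives $Z\ge1$. The entropy of the price equals $\frac\varepsilon4\mathbb E\Delta(p)+\ln Z$ and is at most $d\ln V$. Hence $\mathbb E\Delta(p)\le4d\ln V/\varepsilon$.

Let $E_j$ be the sum of the absolute values of the four noises for security $j$, so that $\mathbb E E_j=8/\varepsilon$. For all rates, the noisy and true inventories of $j$ differ by at most $E_j$. The chosen rates therefore give true inventory at most $\Delta_j(p)+2E_j$. ∎

**Proof of Lemma 2.** Let $g,g'$ be the scores on neighboring books, with normalizers $Z,Z'$. Since $Z\ge e^{\varepsilon h/2}$, we have $Ke^{\varepsilon/2}\le\delta Z/3$. So the elements with $0<g\le1$ have total probability at most $\delta/3$.

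An element with $g\le0<g'$ has $g'\le1$, and there are at most $K$ of these. Thus $Z'\le(e^{\varepsilon/2}+\delta/3)Z$. An element with $g>1$ has $g'>0$, and the ratio of its two probabilities is at most $e^{\varepsilon/2}Z'/Z\le e^\varepsilon+2\delta/3$. Summing over an event proves the lemma. ∎

**Proof of Lemma 3.** Build a tree of intervals with root $[1,N]$. An interval $[a,b]$ with $b-a\le1$ is a leaf labeled $(a,b)$. Any other interval has a midpoint $k=\lfloor(a+b)/2\rfloor$ and three outgoing edges:

- an edge to $[k,b]$, of weight $2h-q^-(k)$;
- an edge to $[a,k]$, of weight $2h-q^+(k)$;
- an edge to a leaf labeled $(k,k)$, of weight $\min\{q^+(k),q^-(k)\}$.

Score each leaf by the minimum of $h$ and the weights on its path. Scores have sensitivity at most $1$.

At every internal node, some weight is at least $h$, so some leaf scores $h$. At most one of the first two weights is positive. The leaves of positive score therefore hang off a single branch, and there are at most $\lceil\log_2N\rceil+1$ of them.

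A positive first weight forces $q^+(k)\ge2h$, and a positive second weight forces $q^-(k)\ge2h$. So positive edges preserve the property $q^+(a),q^-(b)\ge2h$. This proves the last assertion for interval leaves. For leaves reached by the third edge, it holds by definition. ∎

**Proof of Theorem 3.** *Privacy.* Each $g_y$ is a $(K,2r)$-shortlist. Evaluating $\phi^\pm$ at a maximizer of $g_y$ gives $\max\{Q^+(y),Q^-(y)\}\ge2r$. It also gives $Q^+(1),Q^-(V)\ge2r$, because $z_2$ points inward.

By Lemma 3, $g$ is a $(K,r)$-shortlist, and its maximizer $(y,y')$ has $Q^+(y),Q^-(y')\ge r$. The score in step 3 is thus a $(K^3,r)$-shortlist. For any fixed outcome of step 3, the path has at most $V+1$ points, and the score in step 4 is a $(K,r)$-shortlist. Lemma 2 and composition show that the price is $(2\varepsilon,2\delta)$-DP. The allocation costs a further $\varepsilon$.

*Inventory.* Both selections return elements of positive score. By Lemma 3, step 3 guarantees
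$$z_1(x,y),\ z_1(\tilde x,y')>-4r,\qquad z_1(x',y),\ z_1(\tilde x',y')<4r.\tag{2}$$
It also guarantees $z_2(p^1)>-2r$ and $z_2(p^N)<2r$, which are the endpoint conditions for step 4. Hence $z_2(p^k)>-4r$ and $z_2(p^{k'})<4r$, and (1) gives $\Delta_2(p)\le8r$.

For the first security, $p_1$ lies between $x$ and $\tilde x$, and $p_2\in\{y,y'\}$. The function $B_1^w-S_1^0$ is nonincreasing in the first price. Its value at $p$ is therefore at most its value at $(\min\{x,\tilde x\},p_2)$. That point is within distance $1$ of $(x',y)$ or of $(\tilde x',y')$, so (1) and (2) bound the value by $8r$. Symmetrically, $S_1^w-B_1^0\le8r$ at $p$, using $(\max\{x,\tilde x\},p_2)$.

Thus $\Delta(p)\le16r$. As in Theorem 2, the allocation adds at most $32/\varepsilon$ in expectation. ∎

## Appendix C: Proof of Theorem 4

Fix $\rho=10^{-5}$ and an integer $m\ge1$. Notation introduced in this appendix is local to it.

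### C.1 One Dimension

Take a complete binary tree of depth $T=\lceil1000\rho^{-m}\rceil$. The state $\theta$ gives each internal node an independent, uniformly random *preferred* child. Following preferences from the root leads to the *true leaf*.

To draw a sample, activate the root. Each active internal node activates its preferred child, and independently with probability $\rho$ it activates the other child too.

Place $2^{T+1}$ equally spaced points from $-1$ to $1$, two for each leaf in left-to-right order. An active leaf receives the values $(+1,-1)$. All points of a maximal inactive subtree receive $+1$ if its root is a left child, and $-1$ otherwise. Linear interpolation gives a $2^{T+1}$-field.

Let $F_\theta$ be the field obtained when only preferred children are activated. Then $|F_\theta|<1$ only between the two points of the true leaf. The value at a grid point can differ from $F_\theta$ only if the subtree that hangs off the true path and contains that point is activated. So $\Pr[f(x)\ne F_\theta(x)]\le2\rho$, which gives (D2). Property (D1) is vacuous.

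For (D3), reveal all $m$ active sets. Call a node *doubled* if both of its children are active in every sample. The likelihood factors over nodes. So the preferences are independent given the data, and they are uniform at doubled nodes. A guessed leaf with at least ten doubled ancestors is therefore correct with conditional probability at most $2^{-10}$.

The number of doubled ancestors of the true leaf is binomial with mean $T\rho^m\ge1000$. By Chebyshev's inequality, it is below ten with probability at most $0.002$. The total success probability is below $1/100$.

Finally, $2^{T+1}\le L$ when $m\le c\ln\ln L$, for small $c$ and large $L$.

### C.2 The Switching Network

The vertex set is $U=\{0,\dots,T\}\times\{-T,\dots,T\}$. We call the two coordinates *layer* and *lane*. Between layers $\ell$ and $\ell+1$, lanes $j$ and $j+1$ form a *switch* whenever $j\equiv\ell\pmod2$. An unpaired boundary lane continues straight.

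The state $\theta$ sets each switch to straight or crossed, independently and uniformly. This partitions $U$ into *routes*, each with one vertex per layer. The *true route* $R$ starts at $o=(0,0)$. A sample $S\subseteq U$ is the union of $R$ and a random set of other routes, each included independently with probability $\rho$.

**Lemma 4.** For some $T=2^{O(m)}$, any algorithm that sees $m$ samples and lists at most $20$ vertices includes the last vertex of $R$ with probability at most $1/100$.

*Proof.* Let $K_0=8000$. It suffices to show that a deterministic single guess succeeds with probability at most $4/K_0$.

Generate each sample by choosing its set of starting lanes independently of $\theta$. Call a starting lane $b\ne0$ *common* if it is chosen for all samples. Let $J$ be the number of common lanes whose routes share a switch with $R$.

*If $J$ is large, guessing is hard.* Fix the sets of starting lanes. For a lane $b$ counted by $J$, obtain $\theta^b$ from $\theta$ by flipping the first switch shared by routes $0$ and $b$. Put $\theta^0=\theta$. The flip exchanges the tails of these two routes and affects no other route. Both routes belong to every sample, so the samples do not change. Neither does the first switch that the two routes share.

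The map $(\theta,b)\mapsto\theta^b$ is injective on pairs for which the guess is correct under $\theta$. Indeed, $\theta^b$ determines the samples and hence the guess. The route of $\theta^b$ that ends at the guess starts in lane $b$, and knowing $b$ lets us undo the flip. Since $\theta$ is uniform,
$$\mathbb E\big[(1+J)\,\mathbf 1[\text{correct}]\big]\le1.$$
In particular, $\Pr[\text{correct and }J\ge K_0]\le1/K_0$.

*$J$ is usually large.* Put $M=\lceil2K_0\rho^{-m}\rceil$ and $T=(3MK_0)^2$. At every step $R$ enters a fresh switch, and the lower lane of that switch performs a simple random walk. The final lane $Y$ of $R$ is thus within $1$ of a $T$-step simple random walk. That walk takes each value with probability at most $T^{-1/2}$, so
$$\Pr[|Y|<M]\le3M/\sqrt T=1/K_0.$$

Between the first and last layers, the number of routes below $R$ changes by $Y$. Two routes can change order only at a shared switch. So $R$ meets at least $|Y|$ distinct routes. Given any $\theta$ with $|Y|\ge M$, the count $J$ is binomial with mean at least $2K_0$. Chebyshev's inequality then gives $\Pr[J<K_0\mid\theta]\le2/K_0$. Adding the three bounds finishes the proof. ∎

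It now suffices to assign an $L$-field $f_S$ to each $S\subseteq U$, and a set $Q(x)$ of at most $20$ vertices to each point $x$, so that:

- **(a)** $f_S(x)$ depends on $S$ only through $S\cap Q(x)$, and only in its first $54$ coordinates;
- **(b)** for every possible true route $R$, if $\|f_R(x)\|_\infty<1$ then $Q(x)$ contains the last vertex of $R$.

Take $F_\theta=f_R$ and let $\mathcal D_\theta$ be the law of $f_S$. Then (a) gives (D1). It also gives (D2), since $20\rho\le1/3000$. Property (b) and Lemma 4 give (D3).

### C.3 Dimensions $2\le D<200$

We use two coordinates and set the others to zero. For an integer offset $u$, define
$$\psi_1(u)=\begin{cases}1&|u|\le2,\\-1&|u|>2,\end{cases}\qquad\psi_2(u)=\begin{cases}-\operatorname{sign}u&|u|\le4,\\0&|u|>4.\end{cases}$$
Define $f_S$ at the points $(\ell,j)$ of $\{-2,\dots,T+1\}\times\{-T,\dots,T\}$ as follows.

- For $0\le\ell\le T$, use $\psi(j-j')$, where $j'$ is the lane nearest to $j$ with $(\ell,j')\in S$. Break ties downward. If there is no such lane within distance $4$, use $(-1,0)$.
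- In column $-1$, use $(\psi_1(j),-\operatorname{sign}j)$.
- In column $-2$, use $(1,-\operatorname{sign}j)$.
- In column $T+1$, use $(-1,0)$.

Interpolate bilinearly and rescale the domain to $[-1,1]^2$. The result points inward and is $O(T)$-Lipschitz. For each $x$, fix a cell containing it. Let $Q(x)$ consist of the vertices of $U$ in the two columns of that cell that are within four lanes of a corner. Then $|Q(x)|\le20$ and (a) holds.

For (b), let $S=R$. We show that some coordinate is constantly $1$ or constantly $-1$ on the cell, unless $Q(x)$ contains the end of $R$.

- *Both columns lie in $[0,T]$.* The four offsets from $R$ differ by at most $2$. If $\psi_1$ is not constant on them, they all lie in $[1,4]$ or all lie in $[-4,-1]$. Then $\psi_2$ is constant and nonzero.
- *Columns $-1$ and $0$.* The first coordinate varies only between lanes $2,3$ or lanes $-3,-2$. There the second is constant and nonzero.
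- *Columns $-2$ and $-1$.* If the cell touches lane $0$, the first coordinate is $1$. Otherwise the second is constant and nonzero.
- *Columns $T$ and $T+1$.* The first coordinate is $-1$ unless the end of $R$ is within two lanes of a corner.

Since $T=2^{O(m)}$ and $D<200$, these are $L$-fields when $m\le cD\ln L$, for small $c$ and large $L$.

### C.4 Dimensions $D\ge200$

We first build a map on $\mathbb R^U$ with sparse values, and then compress it to $D$ dimensions.

**A map on the network.** Write $u\to v$ if some setting of the switches sends $u$ to $v$ in one step, and call such vertices adjacent. This graph is bipartite, and all in-degrees and out-degrees are at most $2$.

For $y\in\mathbb R^U$, let $\bar y$ be $y$ with its entries clipped to $[0,1]$. Define
$$\pi(y)_v=\Big(\bar y_v-\max\{\bar y_u:\ u\ne v,\ u\text{ not adjacent to }v\}\Big)_+,\qquad h(y)=\|\pi(y)\|_1.$$
Any two vertices in the support of $\pi(y)$ are adjacent, so there are at most two of them. Each coordinate of $\pi$ is $2$-Lipschitz in $\ell_\infty$. Hence $\pi$ is $8$-Lipschitz from $\ell_\infty$ to $\ell_1$.

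Let $N^+$ be the linear map sending $e_u$ to $\sum_{u\to v}e_v$, and fixing $e_u$ when $u$ is in the last layer. Let $N^-$ send $e_u$ to $\sum_{v\to u}e_v$, and fix $e_u$ when $u$ is in the first layer.

Let $\mu_0,\dots,\mu_3$ be the piecewise linear partition of unity on $[0,\infty)$ with peaks at $0.1,0.2,0.3,0.4$. Thus $\mu_0=1$ below $0.1$ and $\mu_3=1$ above $0.4$. Writing $\pi=\pi(y)$ and $h=h(y)$, put
$$H(y)=\mu_0(h)\,e_o+\frac{\mu_1(h)N^-\pi+\mu_2(h)\,\pi+\mu_3(h)N^+\pi}{h},$$
where the fraction is $0$ for $h\le0.1$. Informally, a strong signal moves forward, while a weak one moves backward or restarts at $o$.

The definition gives the following properties.

- $H(y)$ has entries in $[0,1]$ and $\ell_1$-norm at most $2$.
- Its support has at most $9$ vertices. Apart from $o$, these are within graph distance $3$ of one another.
- $H$ is $\Lambda$-Lipschitz from $\ell_\infty$ to $\ell_1$, for an absolute constant $\Lambda\ge1$.

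Let $G(y)$ be $H(y)$ with all coordinates outside $R$ set to zero. Put $\zeta=1/(1000\Lambda)$.

**Lemma 5.** If $\|y-G(y)\|_\infty\le\zeta$, then the support of $H(y)$ contains the last vertex of $R$.

*Proof.* Index the vertices of $R$ by $0,\dots,T$. Put $y'=G(y)$, $g=G(y')$ and $\eta=1/1000$. Then $\|y'-g\|_\infty\le\eta$. Write $\pi=\pi(y')$ and $h=h(y')$. The Lipschitz bounds and the inequality $\pi(g)\le g$ give
$$\pi_k\le g_k+2\eta\ \text{ for all }k,\qquad|h(g)-h|\le8\eta.\tag{3}$$

Since $y'$ is supported on $R$, the vector $\pi$ is supported on $\{i,i+1\}$ for some $0\le i<T$. Restricted to $R$, the maps $N^\pm$ are shifts that stop at the ends. So $g$ is a probability vector on $R$.

*Case $h\le0.2$.* If $h\le0.1$ or $i=0$, then $g=e_0$ and $h(g)=1$, contradicting (3). Otherwise $g_{i+1}=0$, so $\pi_{i+1}\le2\eta$. Then $g_i\le\pi_{i+1}/h\le20\eta$, so $\pi_i\le22\eta$. This gives $h\le24\eta<0.1$, again a contradiction.

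*Case $0.2<h<0.4$.* Here $g$ arises from the distribution $\pi/h$ by taking one step in a fixed direction with some probability $\beta$. If $g$ is supported on two consecutive vertices, then $h(g)=1$. Otherwise it has three consecutive masses $\gamma_1,\gamma_2,\gamma_3$, with
$$\gamma_1\gamma_3=\beta(1-\beta)\,\pi_i\pi_{i+1}/h^2\le1/16.$$
Then $h(g)=\gamma_2+|\gamma_1-\gamma_3|=1-2\min\{\gamma_1,\gamma_3\}\ge1/2$. Both possibilities contradict (3).

*Case $h\ge0.4$.* Now $g$ is the forward shift of $\pi/h$. Suppose $i+1<T$. Then $g_i=0$, so $\pi_i\le2\eta$. Next, $g_{i+1}=\pi_i/h\le5\eta$, so $\pi_{i+1}\le7\eta$. This contradicts $h\ge0.4$.

Hence $i+1=T$ and $g=e_T$. Therefore $H(y)_T=y'_T\ge1-\eta>0$. ∎

**Compression.** Put $D'=D-54\ge146$.

**Lemma 6.** If $0<\lambda\le1/5$ and $|U|\le\lambda^{-D'/72}$, there is a matrix $A\in[-1,1]^{D'\times U}$ with $\|A\omega\|_\infty\ge\lambda\|\omega\|_\infty$ for all $\omega$ having at most $18$ nonzero entries.

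*Proof.* It suffices that each column be at $\ell_\infty$-distance at least $\lambda$ from the span of any $17$ others. Draw the columns independently and uniformly.

The part of such a span inside $[-2,2]^{D'}$ has a $\lambda$-net of size at most $(5/\lambda)^{17}\le\lambda^{-34}$. A column within $\lambda$ of the span is within $2\lambda$ of a net point. For each net point, this has probability at most $(2\lambda)^{D'}\le\lambda^{D'/2}$. The total failure probability is at most
$$|U|^{18}\lambda^{D'/2-34}\le\lambda^{D'/4-34}<1.\qquad∎$$

On vectors with at most $9$ nonzero entries, the map $\omega\mapsto A\omega/2$ therefore has a $(2/\lambda)$-Lipschitz inverse. A real-valued Lipschitz function on a subset of a metric space extends to the whole space with the same constant (McShane's theorem). Extending each coordinate gives a $(2/\lambda)$-Lipschitz map $y:[-1,1]^{D'}\to\mathbb R^U$ with $y(A\omega/2)=\omega$ whenever $\omega$ has at most $9$ nonzero entries and $\|\omega\|_1\le2$.

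**The fields.** Each vertex has at most $52$ others within distance $3$. So there is a coloring $\chi:U\to\{1,\dots,54\}$ in which $o$ has its own color and vertices within distance $3$ have different colors. The support of $H(y)$ then contains at most one vertex of each color.

Write a point of the domain as $(\xi,x)\in[-1,1]^{54}\times[-1,1]^{D'}$. With $y=y(x)$, define
$$\sigma^S_b=\sum_{v\in S:\ \chi(v)=b}H(y)_v\in[0,1],\qquad\omega_v=\min\{H(y)_v,\ (\xi_{\chi(v)})_+\},$$
$$f_S(\xi,x)=\operatorname{clip}\Big(\tfrac2\zeta\,(\sigma^S-\xi),\ \ \tfrac4{\lambda\zeta}\,(A\omega/2-x)\Big).$$
Here $\operatorname{clip}$ truncates each coordinate to $[-1,1]$.

Both $\sigma^S$ and $A\omega/2$ have entries in $[-1,1]$, so $f_S$ points inward. It is $C_1/\lambda^2$-Lipschitz for an absolute constant $C_1$. Property (a) holds with $Q$ equal to the support of $H(y(x))$.

For (b), suppose $\|f_R(\xi,x)\|_\infty<1$. For $v$ in the support of $H(y)$, we have $\sigma^R_{\chi(v)}=G(y)_v\le H(y)_v$. The first block of $f_R$ therefore gives $\|\omega-G(y)\|_\infty<\zeta/2$. The second block gives
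$$\|y-\omega\|_\infty\le\tfrac2\lambda\,\|x-A\omega/2\|_\infty<\zeta/2.$$
Lemma 5 now yields (b).

Finally, take $\lambda=\sqrt{C_1/L}$, which is at most $L^{-1/4}\le1/5$ for large $L$. Since $|U|=2^{O(m)}$ and $D'\ge D/2$, Lemma 6 applies whenever $m\le cD\ln L$ for a small enough $c$. This completes the proof of Theorem 4. ∎

## Appendix D: Proofs of Theorems 5 and 6

**Lemma 7.** Let $d\ge2$ and $D=\lfloor2d/3\rfloor$. Let $k,m'$ be positive integers with $n\ge2dkm'$. Suppose there is a $(D,L,m)$-decoy family with $1\le L\le V/(400w)$ and $m\ge108m'$.

Consider a pricing algorithm whose outputs $p,p'$ on any two books differing in at most $k$ orders satisfy
$$\mathbb E\,t(p)\le e\,\big(\mathbb E\,t(p')+1/3000\big)\tag{4}$$
for every $(6/w)$-Lipschitz $t:P^d\to[0,1]$. Then some book has $\mathbb E[\max_j\Delta_j(p)]\ge km'/2$.

*Proof.* **Valuations.** Use one security for each of the $D$ coordinates. Group these securities into pairs, with at most one left alone, and add one *basket* security per group. This uses $\lceil3D/2\rceil\le d$ securities.

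Put $W=V/10\ge40wL$, and center the prices by writing $\bar p_j=p_j-\lceil V/2\rceil$. For a coordinate $j$, let $j'$ be its partner and $b$ its basket. Set $\bar p_{j'}=0$ if $j$ has no partner.

Define $x\in[-1,1]^D$ by $x_j=\operatorname{clip}(\bar p_j/W)$. Let $x^{(j)}$ be $x$ with its $j$th entry replaced by $\operatorname{clip}((\bar p_b-\bar p_{j'})/W)$. This point does not depend on $p_j$.

A field $f$ defines the centered valuations
$$\bar v_j(p)=Wx^{(j)}_j+20w\,f_j(x^{(j)}),\qquad\bar v_b(p)=4W\operatorname{clip}\Big(\frac{\bar p_j+\bar p_{j'}}{4W}\Big).$$
The actual valuations are $\lceil V/2\rceil+\lfloor\bar v\rfloor$. They lie in $P$ and ignore their own price. They are $3$-Lipschitz, because $2+40wL/W\le3$ and rounding down preserves an integer Lipschitz bound on the grid. Write $v^*$ for the valuations defined by $F_\theta$.

**Prices close to $v^*$ reveal an approximate zero.** Suppose $|v^*_a(p)-p_a|<2w$ for every security $a$ in use. Both terms are integers, so the same strict bound holds before rounding.

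For each coordinate $j$, this gives $|\bar p_j|\le W+22w\le2W$. The clipping in the basket valuations is thus inactive, and $|\bar p_b-\bar p_j-\bar p_{j'}|<2w$. Consequently $\|x^{(j)}-x\|_\infty<2w/W$, and
$$\big|Wx_j+20wF_{\theta,j}(x^{(j)})-\bar p_j\big|<4w,\qquad\big|F_{\theta,j}(x^{(j)})-F_{\theta,j}(x)\big|\le\tfrac1{20}.$$

If $|\bar p_j|\le W$, then $Wx_j=\bar p_j$ and $|F_{\theta,j}(x)|\le1/4$. If $\bar p_j>W$, the display gives $F_{\theta,j}(x)\ge-1/4$, and $F_{\theta,j}(x)\le0$ because $x_j=1$. The case $\bar p_j<-W$ is symmetric. So $\|F_\theta(x)\|_\infty<1$.

**The book.** Draw $\theta$. For each coordinate $j\le\min\{54,D\}$ and each side of its market, draw $m'$ independent samples from $\mathcal D_\theta$. Enter $k$ copies of the order that each sample defines for that security and side. This uses at most $108m'$ samples.

By (D1), the valuations of the other securities in use do not depend on the field. Give each of them $km'$ buyers and $km'$ sellers with that valuation. Pad the book to $n$ orders with buyers of constant valuation $1$, which do not change any imbalance.

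The book is a function of the samples alone. By (D3) and the previous step, with probability at least $0.99$ some security $a$ in use has
$$|v_a^*(p)-p_a|\ge2w.\tag{5}$$

**Counting the exceptional orders.** For sample $i$, entered in security $j$ with valuation $v_i$, define
$$t_i(p)=\min\{1,\ |v_i(p)-v_j^*(p)|/w\}.$$
This function is $(6/w)$-Lipschitz.

Suppose (5) holds with $v_a^*(p)>p_a$. Apart from orders with $t_i(p)=1$ and the padding, every buyer of $a$ has surplus at least $w$ and every seller of $a$ has negative surplus. The opposite sign is symmetric. Hence (5) implies
$$\Delta_a(p)\ge k\Big(m'-\sum_it_i(p)\Big).$$

Now replace sample $i$ by a fresh sample, which changes at most $k$ orders, and let $p'$ be the resulting price. Given $\theta$, this price is independent of the original sample $i$. So (D2) gives $\mathbb E\,t_i(p')\le1/3000$. Apply (4) conditionally on $\theta$ and all the samples, and then average. This gives $\mathbb E\,t_i(p)\le2e/3000$. Therefore
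$$\mathbb E\big[\max_j\Delta_j(p)\big]\ge km'\Big(0.99-\frac{216e}{3000}\Big)\ge\frac{km'}2.$$
Some book attains at least this average. ∎

**Proof of Theorem 5.** Take $k=\lfloor1/\varepsilon\rfloor$, so that group privacy gives (4). Apply Theorem 4 with $L=V/(400w)$, and put $m'=\lfloor m/108\rfloor$. This is positive when $C$ is large. The hypothesis on $n$ ensures $n\ge2dkm'$.

For $d=2$ we have $D=1$, and Lemma 7 gives $\Omega(\ln\ln(V/w)/\varepsilon)$. For $d\ge3$ we have $D\ge\max\{2,d/2\}$, and it gives $\Omega(d\ln(V/w)/\varepsilon)$.

The remaining term for $d=2$ comes from a standard packing argument [16]. Put
$$N=\Big\lfloor\frac V{2w}\Big\rfloor,\qquad M=\min\{N,\varepsilon/\delta\},\qquad k=\Big\lfloor\frac{\ln(M/4)}{2\varepsilon}\Big\rfloor.$$
For each $v\in\{2w,4w,\dots,2wN\}$, form a book with $k$ buyers and $k$ sellers of security $1$ at constant valuation $v$, padded as above. Its imbalance is $k$ unless $|p_1-v|<w$.

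Suppose the expected imbalance is below $k/2$ on all these books. Then the event $|p_1-v|<w$ has probability above $1/2$ on book $v$. The $N$ events are disjoint, so one of them has probability at most $1/N$ on the first book. Group privacy gives
$$\tfrac12<e^{2k\varepsilon}\big(1/N+\delta/\varepsilon\big)\le\tfrac12,$$
a contradiction. The larger of the two lower bounds is at least half their sum. ∎

**Proof of Theorem 6.** Enlarge $L_0$ so that Theorem 4 gives $m\ge108$ for every $D$. With $L=L_0$, we may then choose a positive integer $m'\le d$ with $m'=\Omega(d)$ and $108m'\le m$.

Let $w'=\lfloor V/(400L_0)\rfloor$, which is at least $w$ when $C$ is large. Raising the tolerance can only reduce imbalance, so it suffices to prove the bound with tolerance $w'$.

Take $k=\lfloor w'/(18000\kappa)\rfloor$, which is positive when $c$ is small. Composing the couplings along $k$ single-order changes gives $\mathbb E\|p-p'\|_\infty\le k\kappa$. Every $(6/w')$-Lipschitz $t$ thus satisfies $\mathbb E\,t(p)\le\mathbb E\,t(p')+1/3000$, which implies (4). Since $n\ge2dkm'$, Lemma 7 gives an expected imbalance of at least $km'/2=\Omega(dV/\kappa)$. ∎
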